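\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Hn}{{\bf H}^{n}_{\mathbb C}}
\newcommand{\PU}{\mathbf{PU}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Right-angled complex reflection groups]{Complexified Coxeter tetrahedra and right-angled complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=(\mathbb Z_2\oplus\mathbb Z_2)*(\mathbb Z_2\oplus\mathbb Z_2)$ be the Coxeter group of the hyperbolic tetrahedron with two opposite right angles and four zero angles. Ma proved that its type-preserving complex reflection representations into $\PU(3,1)$, which form an arc, are discrete and faithful. We drop the type-preserving hypothesis and find all discrete and faithful complex reflection representations of $G$. They form an explicit five-dimensional set. This follows from a theorem valid in every dimension and for any number of generators. Take finitely many complex hyperplanes in $\Hn$, any two orthogonal or disjoint, and no three pairwise disjoint. Then the reflections in them give a discrete, faithful and geometrically finite representation of the associated right-angled Coxeter group.
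\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In real hyperbolic space, the reflections in the faces of a Coxeter polyhedron generate a discrete Coxeter group, and the polyhedron is a fundamental domain; see \cite{Vinberg} for a far more general statement. In complex hyperbolic space $\Hn$ the mirror of a reflection has real codimension two and separates nothing. A configuration of mirrors also has phase invariants that angles and distances do not determine, and discreteness usually depends on them.

This is best understood for three mirrors in ${\bf H}^2_{\mathbb C}$. Goldman and Parker \cite{GP} conjectured, and Schwartz \cite{Schwartz} proved, that an ideal triangle group is discrete and faithful exactly when the product of its generators is not elliptic. Ultra-parallel triangle groups were studied in \cite{MPP,LX}. Recently Gongopadhyay and Pratoussevitch gave a short proof of the Goldman--Parker conjecture by trapping regions \cite{GoP1}. They went on to settle the $(n,\infty,\infty)$ and the ultra-parallel triangle groups \cite{GoP2,GoP3}.

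Much less is known for four mirrors. Let
$$G=\langle \iota_1,\iota_2,\iota_3,\iota_4 \mid \iota_i^2=(\iota_1\iota_3)^2=(\iota_2\iota_4)^2=id\rangle .$$
Ma \cite{Ma} considered the representations $G\to\PU(3,1)$ that send each $\iota_i$ to a complex reflection $I_i$ and make all four products $I_iI_{i+1}$ parabolic. They form an arc $\rho_\theta$, $\theta\in[\frac{5\pi}{6},\pi]$. Using Dirichlet domains and numerical minimization, he showed that every $\rho_\theta$ is discrete and faithful. In \cite{MaFord} he treated a related group near one point of its moduli space.

\subsection{Main results of the paper}
Throughout, $n\ge2$, and a \emph{complex reflection} is the holomorphic involution of $\Hn$ that fixes a complex hyperplane, its \emph{mirror}. The identity counts as elliptic. Our first result removes the parabolicity hypothesis from Ma's theorem.

\begin{thm}\label{thm:G}
Let $\rho:G\to\PU(n,1)$ send each $\iota_i$ to a complex reflection $I_i$, with $I_1\ne I_3$ and $I_2\neq I_4$. Then $\rho$ is discrete and faithful if and only if none of $I_1I_2$, $I_2I_3$, $I_3I_4$, $I_4I_1$ is elliptic. In that case $\rho(G)$ is geometrically finite, and it is convex cocompact if and only if all four are loxodromic.

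For $n=3$, the conjugacy classes of these discrete and faithful representations correspond bijectively to the points $(r_1,r_2,r_3,r_4,\phi)\in[1,\infty)^4\times\mathbb R/2\pi\mathbb Z$ with
\begin{equation}\label{eq:moduli}
2r_1r_2r_3r_4\cos\phi\ \ge\ 1+r_1^2r_3^2+r_2^2r_4^2-r_1^2-r_2^2-r_3^2-r_4^2 .
\end{equation}
Up to conjugation and automorphisms of $G$, every discrete and faithful representation $G\to\PU(2,1)$ comes from a point where equality holds.
\end{thm}

Ma's arc is $r_1=r_2=r_3=r_4=1$, $\phi=4\theta$.

The reason behind Theorem \ref{thm:G} is not special to four mirrors. A \emph{right-angled configuration} is a finite family $(P_s)_{s\in\mathcal V}$ of distinct complex hyperplanes in $\Hn$, any two of which are orthogonal or disjoint. Disjoint hyperplanes may be asymptotic. The \emph{diagram} is the graph on $\mathcal V$ in which $s$ and $t$ are adjacent when $P_s\cap P_t=\emptyset$. Put
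$$W=\langle \iota_s,\ s\in\mathcal V\mid \iota_s^2=id,\ (\iota_s\iota_t)^2=id \text{ for } s,t \text{ not adjacent}\rangle ,$$
and let $\rho:W\to\PU(n,1)$ send $\iota_s$ to the complex reflection $I_s$ in $P_s$.

\begin{thm}\label{thm:main}
If the diagram of a right-angled configuration contains no triangle, then $\rho$ is discrete and faithful, and $\rho(W)$ is geometrically finite. It is convex cocompact if and only if no two of the mirrors are asymptotic.
\end{thm}

There is no condition on the phases or on the distances between disjoint mirrors. The $4$-cycle gives $G$, the $5$-cycle gives the right-angled pentagon group, and complete bipartite graphs give all the groups $\mathbb Z_2^a*\mathbb Z_2^b$. The theorem fails if triangles are allowed, and it fails if mirrors may meet at angle $\pi/4$ (Section \ref{sec:remarks}). We do not determine the discrete locus in those two situations.

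The proof has three steps, and all of its estimates can be checked by hand.
\begin{itemize}
\item We write elements of $W$ as products of blocks of commuting generators, and attach to each block a region of $\Hn$ defined by Hermitian inequalities.
\item We show that each block maps the region of the preceding block into its own. The signature of the Hermitian form is what controls the phases.
\item The nested regions touch in only finitely many ideal points, which gives geometric finiteness.
\end{itemize}
Ping-pong with regions pulled back from discs in a complex line was used for triangle groups in \cite{LX,GoP3}; see also \cite{MPP,GoP1}. The new ingredients here are the regions attached to blocks and the estimates for them. We never need to describe intersections of bisectors. In Section \ref{sec:remarks} we show that three coequidistant bisectors in ${\bf H}^3_{\mathbb C}$ can have disconnected intersection, which answers \cite[Question 1.2]{Ma} negatively.

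{\bf The paper is organized as follows.} Section \ref{sec:background} collects background. Section \ref{sec:moduli} describes the moduli space for $G$ and deduces Theorem \ref{thm:G} from Theorem \ref{thm:main}. Section \ref{sec:estimates} contains the estimates, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Section \ref{sec:remarks} gives the counterexamples.

\section{Background}\label{sec:background}

\subsection{Complex hyperbolic space and complex reflections}
See \cite{Go} for details. The Hermitian form on $\mathbb C^{n,1}$ is linear in the first variable. Negative lines form $\Hn$, null lines form $\partial\Hn$, and $\overline{\Hn}$ is their union. We use the same letter for a point and a lift. A subspace containing a negative vector is non-degenerate and has positive definite orthogonal complement. Two non-zero, non-positive vectors are orthogonal only if they are null and proportional.

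Each mirror $P_s$ has a polar vector $n_s$ with $\ip{n_s}{n_s}=1$, and $I_sv=v-2\ip{v}{n_s}n_s$. Two distinct reflections commute exactly when their mirrors are orthogonal, that is, $\ip{n_s}{n_t}=0$. Distinct mirrors meet, are asymptotic, or are ultra-parallel according as $|\ip{n_s}{n_t}|$ is less than, equal to, or greater than $1$. The product $I_sI_t$ is then elliptic, parabolic, or loxodromic respectively.

We write $D(a,r)\subset\mathbb C$ for the closed disc with center $a$ and radius $r$. For $z\neq0$, the condition $\re z\ge\frac1{2r}$ is equivalent to $1/z\in D(r,r)$.

\begin{lemma}\label{lem:gram}
Let $v_0$ be negative and $f,f'$ non-positive. Write $\ip{v_0}{v_0}=-r^2$, $\ip ff=-c^2$, $\ip{f'}{f'}=-c'^2$ with $r,c,c'\ge0$, and $A=-\ip{v_0}{f}$, $A'=-\ip{v_0}{f'}$. Suppose $\ip f{f'}=-t$ with $t\ge0$. Then $|A|\ge rc$, $|A'|\ge rc'$, $t\ge cc'$, and
\begin{equation}\label{eq:gram}
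2t\re(A\overline{A'})\ \ge\ r^2(t^2-c^2c'^2)+c'^2|A|^2+c^2|A'|^2 .
\end{equation}
Equality holds in \eqref{eq:gram} only if the three vectors are linearly dependent.
\end{lemma}

\begin{proof}
The first three inequalities are the reverse Cauchy--Schwarz inequality. The last says that the Gram determinant is at most $0$. If the vectors are independent, their span has signature $(2,1)$ and the determinant is negative.
\end{proof}

\subsection{A normal form in right-angled Coxeter groups}\label{subsec:normal}
We use standard facts from \cite{Davis}. A \emph{commuting set} is a non-empty set $C\subset\mathcal V$ of pairwise non-adjacent vertices. Put $\iota_C=\prod_{s\in C}\iota_s$. A pair $(C,S)$ of commuting sets is \emph{admissible} if every vertex of $S$ has a neighbor in $C$.

The right descent set of any $w\neq id$ is a commuting set $C_1$. Removing it and repeating gives the Cartier--Foata normal form \cite{CF}
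\begin{equation}\label{eq:normal}
w=\iota_{C_N}\cdots\iota_{C_2}\iota_{C_1}.
\end{equation}
This word is reduced, and each pair $(C_k,C_{k+1})$ is admissible.

Let $Z_s<W$ be generated by $\iota_s$ and the generators commuting with it. Suppose $w\notin Z_s$, and let $u$ be the shortest element of $wZ_s$. Then the normal form of $u\iota_s$ has $C_1=\{s\}$ and $N\ge2$. The group $\bigcap_sZ_s$ is finite and is generated by the isolated vertices.

\subsection{Geometric finiteness}
Geometric finiteness is meant in the sense of Bowditch \cite{Bow}. A finitely generated discrete subgroup of $\PU(n,1)$ is convex cocompact if and only if its orbit map is a quasi-isometric embedding. We also use the following result.

\begin{thm}[Kapovich--Liu {\cite[Theorem 1.5]{KL}}]\label{thm:KL}
A discrete isometry group $\Gamma$ of a negatively pinched Hadamard manifold $X$ is geometrically infinite if and only if some sequence of closed geodesics in $X/\Gamma$ escapes every compact set.
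\end{thm}

\section{The moduli space of representations of $G$ into $\PU(3,1)$}\label{sec:moduli}

\begin{proof}[Proof of Theorem \ref{thm:G}, assuming Theorem \ref{thm:main}]
The element $\iota_i\iota_{i+1}$ has infinite order, so a discrete and faithful representation cannot make it elliptic. Conversely, if no $I_iI_{i+1}$ is elliptic, the mirrors form a right-angled configuration whose diagram is a $4$-cycle. Theorem \ref{thm:main} then gives the first paragraph of the statement.

After multiplying the polar vectors by unit scalars, their Gram matrix is
\begin{equation}\label{eq:G}
\mathcal G=\begin{pmatrix}
1&-r_1&0&-r_4e^{-i\phi}\\
-r_1&1&-r_2&0\\
0&-r_2&1&-r_3\\
-r_4e^{i\phi}&0&-r_3&1
\end{pmatrix},\qquad r_i\ge1 .
\end{equation}
The $r_i$ and $\phi$ are conjugacy invariants. Let $s_0\ge s_1$ be the singular values of the $2\times2$ block with rows $1,3$ and columns $2,4$. Then $s_0>1$, and $\mathcal G$ has eigenvalues $1\pm s_0$ and $1\pm s_1$. So $\mathcal G$ is the Gram matrix of four vectors in $\mathbb C^{3,1}$ exactly when $s_1\le1$, that is, when
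$$\det\mathcal G=1-\sum r_i^2+r_1^2r_3^2+r_2^2r_4^2-2r_1r_2r_3r_4\cos\phi\le0 .$$
This is \eqref{eq:moduli}. The span of the vectors contains a negative vector and so is non-degenerate. By Witt's theorem $\mathcal G$ determines them up to isometry. They span a copy of $\mathbb C^{2,1}$ exactly when $\det\mathcal G=0$.

Finally, a subgroup $\mathbb Z_2\oplus\mathbb Z_2$ of $\PU(2,1)$ fixes a point, so it is conjugate to $\{\operatorname{diag}(\pm1,\pm1,1)\}$ and is generated by two complex reflections. Hence any faithful representation $G\to\PU(2,1)$ sends the $\iota_i$ to complex reflections, after an automorphism of each free factor.
\end{proof}

\section{Three estimates for commuting sets of mirrors}\label{sec:estimates}

Fix a right-angled configuration whose diagram has no triangle. Thus \emph{the neighbors of any vertex have orthonormal polar vectors}. Let $\mathcal Q\subset\partial\Hn$ be the finite set of points at which two mirrors are asymptotic.

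For a commuting set $C$, let $E_C$ be the span of the $n_s$, $s\in C$, and let $\pi_C$ be the orthogonal projection onto $E_C$. Put $I_C=\rho(\iota_C)=1-2\pi_C$ and $L_C=\bigcap_{s\in C}P_s\ne\emptyset$. If $j$ has a neighbor in $C$, put
$$\sigma_{j,C}^2=\sum_{s\in C}|\ip{n_j}{n_s}|^2,\qquad
\psi_{j,C}(v)=\frac{\ip{v}{n_j}}{\ip{v}{n_j-\pi_Cn_j}} .$$
The number $\sigma_{j,C}^2$ is at least the number of neighbors of $j$ in $C$. The vector $n_j-\pi_Cn_j$ is non-zero and has norm $1-\sigma_{j,C}^2\le0$. So $\psi_{j,C}$ is continuous on $\overline{\Hn}$, except at one point of $\mathcal Q$ when $\sigma_{j,C}=1$. It depends only on the neighbors of $j$ in $C$, and
\begin{equation}\label{eq:psi}
\psi_{j,C}=0 \text{ on } P_j,\qquad \psi_{j,C}=1\text{ on }L_C,\qquad \psi_{j,C}\circ I_C=2-\psi_{j,C}.
\end{equation}
In this section $v$ is a point of $\overline{\Hn}\setminus\mathcal Q$.

\subsection{Crossing one mirror}

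\begin{lemma}\label{lem:one}
Let $R$ and $T$ be non-empty sets of neighbors of a vertex $i$. Suppose that $\re\psi_{i,R}(v)\ge\frac12$ if $|R|=1$, and $\re\psi_{i,R}(v)\ge\frac13$ if $|R|\ge2$.
\begin{enumerate}
\item If $T=\{j\}$, then $\re\psi_{j,\{i\}}(I_iv)>\frac12$. There are at most two exceptional points $v$. They lie in $\partial\Hn$, and they occur only if $R=\{k\}$ and both $P_j$ and $P_k$ are asymptotic to $P_i$.
\item If $|T|\ge2$, then $\re\psi_{i,T}(I_iv)<\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ip v{n_i}\neq0$, we may write $v=n_i+v_0$ with $v_0\perp n_i$ and $\ip{v_0}{v_0}=-r^2\le-1$. Abbreviate $\sigma_R=\sigma_{i,R}$, with $\sigma_\emptyset=0$. The vectors
$$f=\sigma_R^{-2}\pi_Rn_i-n_i,\qquad f'=\sigma_T^{-2}\pi_Tn_i-n_i$$
are non-zero and orthogonal to $n_i$. In the notation of Lemma \ref{lem:gram},
$$c^2=1-\sigma_R^{-2},\qquad c'^2=1-\sigma_T^{-2},\qquad t=1-\frac{\sigma_{R\cap T}^2}{\sigma_R^2\sigma_T^2}\ge\max(c^2,c'^2).$$
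Put $B=-A'$. Both $A$ and $B$ are non-zero. Since $I_iv=-(n_i-v_0)$, we have
$$A=c^2+\frac{1}{\sigma_R^2\,\psi_{i,R}(v)},\qquad B=c'^2+\frac1{\sigma_T^2\,\psi_{i,T}(I_iv)},$$
where a reciprocal of $\psi$ is used only if $\psi\neq 0$. For $T=\{j\}$ we also have $\psi_{j,\{i\}}(I_iv)=1-1/B$.

The hypothesis gives $A\in D(1,\sigma_R^{-2})$ if $|R|=1$, and $A\in D(1+\frac12\sigma_R^{-2},\frac32\sigma_R^{-2})$ if $|R|\ge2$. So $A\in D(1,1)$ always, and also $A\in D(1+c^2,1)$ if $|R|\ge2$. Suppose the conclusion fails. Then $B\in D(1,1)$ in case (1), and $B\in D(1+c'^2,1)$ in case (2). Lemma \ref{lem:gram} gives
\begin{equation}\label{eq:AB}
2t\re(A\bar B)+r^2t^2+\max\big(c'^2|A|^2,\ c^2|B|^2\big)\le0 .
\end{equation}

Suppose $|T|\ge2$, so that $t\ge c'^2\ge\frac12$. As $2\re A\ge|A|^2$, we get
$$2\re(A\bar B)\ge2(1+c'^2)\re A-2|A|\ge\tfrac32|A|^2-2|A| .$$
Dividing \eqref{eq:AB} by $t$ gives $(\frac32+\frac1{2t})|A|^2-2|A|+t\le0$. This is impossible, because the discriminant $2-6t$ is negative. If $|T|=1$ and $|R|\ge2$, the same argument applies with $A$ and $B$ exchanged.

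If $R=T=\{j\}$, then $B=-A$, and the two cannot both lie in $D(1,1)\setminus\{0\}$.

If $R$ and $T$ are distinct singletons, then $t=1$ and
$$2\re(A\bar B)\ge2\re A-2|A|\ge(|A|-1)^2-1 .$$
Now \eqref{eq:AB} forces $r=1$, $c=c'=0$, $A=e^{\pm i\pi/3}$, $B=1-A$, and equality in \eqref{eq:gram}. Hence $v_0$ lies in the span of $f,f'$ and is determined by $A$. These are the two exceptional points.
\end{proof}

\subsection{Crossing several mirrors after one}

\begin{lemma}\label{lem:two}
Let $|S|\ge2$, and let $k$ and $j$ be adjacent to every vertex of $S$. If $\re\psi_{k,S}(v)\le\frac14$, then $\re\psi_{j,S}(v)<\frac53$.
\end{lemma}

\begin{proof}
We may assume $k\ne j$, and then $n_k\perp n_j$. Write $n_k=e+f$, $n_j=e'+f'$ and $v=x+v_0$, with $e,e',x\in E_S$ and $f,f',v_0\perp E_S$. Since $\psi_{k,S}(v)\ne1$, we have $x\neq0$, so $v_0$ is negative. Scale $v$ so that $\ip{v_0}{v_0}=-1$; then $|x|\le1$. Multiply $n_j$ by a unit scalar so that $\ip e{e'}=-\ip f{f'}=t\ge0$.

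In the notation of Lemma \ref{lem:gram}, $c^2=|e|^2-1\ge1$ and $\psi_{k,S}(v)=1-\ip xe/A$, and likewise for $j$. Put
$$\kappa=c/|e|\ge1/\sqrt2,\qquad y=\kappa e/\bar A,\qquad\text{so that}\quad |y|=c/|A|\le1,$$
and define $\kappa',y'$ in the same way. By \eqref{eq:gram},
$$2\re\ip y{y'}=\kappa\kappa'\,\frac{2t\re(A\overline{A'})}{|AA'|^2}\ge\kappa\kappa'\big(|y|^2+|y'|^2\big).$$
Hence $|y-y'|^2\le2(1-\kappa\kappa')\le1$. If the conclusion failed, we would have
$$\re\ip x{y-y'}\ge\tfrac34\kappa+\tfrac23\kappa'\ge\frac{17}{12\sqrt2}>1,$$
a contradiction.
\end{proof}

\subsection{Crossing several mirrors after several}

\begin{lemma}\label{lem:three}
Let $S$ and $C$ be disjoint commuting sets, each with at least two vertices, such that $S\cup C$ spans a connected subgraph. Let $j$ be adjacent to every vertex of $S$. If $\re\psi_{i,C}(v)\ge\frac13$ for all $i\in S$, then $\re\psi_{j,S}(v)<\frac53$.
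\end{lemma}

\begin{proof}
Every vertex of $C$ shares a neighbor with $j$. So either $n_j\perp E_C$ or $j\in C$.

\emph{Step 1: eigenvalues.} Let $\mathcal B=(\ip{n_i}{n_k})_{i\in S,k\in C}$. Let $\lambda_0\ge\lambda_1\ge\cdots\ge0$ be the eigenvalues of $\pi_S\pi_C$ on $E_S$, which are those of $\mathcal B\mathcal B^*$. As $a$ runs over an orthonormal eigenbasis, the vectors $a-\pi_Ca$ are mutually orthogonal and have norm $1-\lambda$. So at most one eigenvalue exceeds $1$. By connectedness, the trace is at least $|S|+|C|-1$. The rank is at most $\min(|S|,|C|)$, so
$$\lambda_0\ge\max(|S|,|C|).$$

Suppose $|S|=2$. If $\mathcal B$ has no zero entry, then $\lambda_0+\lambda_1\ge4$, so $\lambda_0\ge3$. Otherwise $\mathcal B$ has a $2\times2$ submatrix with exactly one zero entry. The norm of this submatrix is at least that of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and its determinant has modulus at least $1$. So $\lambda_0\ge\frac{3+\sqrt5}2$ and $\lambda_0\lambda_1\ge1$. Writing $z=\lambda_0-1$, we have shown that
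\begin{equation}\label{eq:eig}
\begin{aligned}
&z\ge2&&\text{if }|S|\ge3,\\
&z\ge1.6\ \text{ and }\ 1-\lambda_1\le\max\Big(\frac z{z+1},\,z-2\Big)&&\text{if }|S|=2 .
\end{aligned}
\end{equation}

\emph{Step 2: blocks.} We use the usual decomposition for two projections \cite{Halmos}. For a basis eigenvector $a$ with eigenvalue $\lambda\ne0,1$, put $\delta=1-\lambda$ and $\varepsilon=\operatorname{sign}\delta$. Then
$$a=\sqrt\lambda\,b+\sqrt{|\delta|}\,b',\qquad b\in E_C,\quad b'\perp E_C,\quad\ip bb=1,\quad\ip{b'}{b'}=\varepsilon .$$
The planes spanned by the pairs $b,b'$ are mutually orthogonal and invariant under $\pi_S$ and $\pi_C$. Their orthogonal complement is positive definite, and the two projections commute on it. So it splits orthogonally into invariant lines. On such a line we put $\delta=0$ if the projections agree and $\delta=1$ if they differ, with $\lambda=1-\delta$ and $\varepsilon=1$. The formulas below remain valid on a line, with one of $b,b'$ omitted.

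We call these planes and lines \emph{blocks}. One block has $\delta=-z$. All others have $0\le\delta\le1$.

\emph{Step 3: a Hermitian form.} For $u\in\mathbb C^{n,1}$ put $x=\pi_Su$ and $m=\pi_S(u-\pi_Cu)$, and define
$$Q(u)=6\ip uu+\ip mm-3\re\ip xm .$$
For $u=v$ and $i\in S$ we have $\psi_{i,C}(v)=\ip x{n_i}/\ip m{n_i}$. Summing the hypotheses gives $3\re\ip xm\ge\ip mm$, so $Q(v)\le0$.

The blocks are $Q$-orthogonal. In the coordinates $y=\ip ub$, $y'=\ip u{b'}$ on a block,
$$Q=6|y|^2+\varepsilon(6-2\delta)|y'|^2-3\sqrt{\lambda|\delta|}\,\re(y\overline{y'}).$$
The determinant is $\varepsilon\Delta$, where
$$4\Delta=144-57\delta+9\delta^2=96+39\lambda+9\lambda^2>0 .$$
So $Q$ has signature $(n,1)$. The dual form $Q^*$ takes on the functional $\alpha y+\alpha'y'$ the value
\begin{equation}\label{eq:dual}
\frac{\varepsilon(6-2\delta)|\alpha|^2+6|\alpha'|^2+3\sqrt{\lambda|\delta|}\,\re(\alpha\overline{\alpha'})}{\varepsilon\Delta}.
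\end{equation}

Suppose $\psi=\psi_{j,S}(v)$ has real part at least $\frac53$. Then $\tau=\psi/(\psi-1)$ lies in $D(\frac74,\frac34)$, and the functional $\ell_\tau(u)=\ip{u-\tau\pi_Su}{n_j}$ vanishes at $v$. If $q(\tau):=Q^*(\ell_\tau)$ is negative, then $Q$ is positive definite on $\ker\ell_\tau$, contradicting $Q(v)\le0$. So it suffices to show that $q<0$ on $D(\frac74,\frac34)$.

We will see that $q$ is a real linear combination of $1$, $\re\tau$ and $|\tau|^2$, and that
\begin{equation}\label{eq:three}
q(0)>0,\qquad q(1)<0,\qquad q(\tfrac52)<0 .
\end{equation}
This is enough. Indeed, $q$ is then negative on the diameter $[1,\frac52]$, since a quadratic has at most two roots. It is negative on the boundary circle, where it is affine in $\re\tau$. On each vertical line it is monotone in $|\operatorname{Im}\tau|$.

Below, $\mu$ is the Hermitian norm of the component of $n_j$ in a block, and sums run over the blocks. Thus $\sum\mu=1$.

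\emph{Step 4: the case $n_j\perp E_C$.} The component of $n_j$ is $\gamma b'$, and $\mu=\varepsilon|\gamma|^2$. On the block,
$$\ell_\tau=\bar\gamma\big(-\tau\varepsilon\sqrt{\lambda|\delta|}\,y+(1-\tau\delta)y'\big).$$
By \eqref{eq:dual}, $q(\tau)=\sum\mu H/\Delta$, where
$$H=6-3\delta(5-\delta)\re\tau+\delta(6+\delta-\delta^2)|\tau|^2 .$$
We have $\Delta\le36$ on $[0,1]$ and $\Delta>36$ for $\delta<0$. Therefore $q(0)\ge\frac16\sum\mu>0$.

Let $p=\min(|S|,3)$. Since $\sum\delta\mu=\sigma_{j,S}^2\ge p$, we have $\sum(p-\delta)\mu\le0$. In particular $\mu<0$ on the block with $\delta=-z$. Put $\Phi(\delta)=H/((p-\delta)\Delta)$. Suppose that $K>0$ satisfies $\Phi(-z)>K$, and $\Phi(\delta)\le K$ on every other block with $\mu\ne0$. Then
$$q(\tau)<K\sum(p-\delta)\mu\le0 .$$
It remains to find such a $K$ for $\tau=1$ and for $\tau=\frac52$.

For $\tau=1$,
$$\Phi(\delta)=\frac{1-\delta}{p-\delta}\cdot\frac{6-3\delta+\delta^2}{\Delta},\qquad 24(6-3\delta+\delta^2)-4\Delta=15\delta(\delta-1).$$
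The two factors are at most $\frac1p$ and $\frac16$ on $[0,1]$, and they exceed these values for $\delta<0$. Take $K=\frac1{6p}$.

For $\tau=\frac52$,
$$\Phi(\delta)=\frac{24+55\delta^2-25\delta^3}{(144-57\delta+9\delta^2)(p-\delta)} ,$$
which increases on $[0,1]$. For $0.1\le K\le0.6$, the numerator of $\Phi(-z)-K$ is a cubic in $z$ whose coefficients have signs $+,+,-,-$. So once $\Phi(-z)>K$ holds for one $z>0$, it holds for all larger $z$. If $|S|=2$, every other block with $\mu\ne0$ has $\delta=0$ or $\delta=1-\lambda_1$. By \eqref{eq:eig}, the following table covers all cases. In it, $z_*$ is the left end of the range of $z$, $\delta_*$ is an upper bound for $\delta$, and the values of $\Phi$ are truncated.
$$\begin{array}{c|c|c|c|c|c}
p&z&\delta_*&\Phi(\delta_*)&K&\Phi(-z_*)\\\hline
2&[1.6,\,2]&2/3&0.2797&0.28&0.2874\\
2&[2,\,2.5]&3/4&0.3340&0.35&0.3775\\
2&[2.5,\,2.9]&9/10&0.4575&0.47&0.4916\\
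2&[2.9,\,\infty)&1&0.5625&0.57&0.5811\\
3&[2,\,\infty)&1&0.2812&0.29&0.3020
\end{array}$$
This proves \eqref{eq:three} when $n_j\perp E_C$.

\emph{Step 5: the case $j\in C$.} The component of $n_j$ is $\gamma b$, and $\mu=|\gamma|^2\ge0$. On the block,
$$\ell_\tau=\bar\gamma\big((1-\tau\lambda)y-\tau\sqrt{\lambda|\delta|}\,y'\big).$$
By \eqref{eq:dual}, $q(\tau)=\sum\mu H'/\Delta$, where
$$H'=4+2\lambda-\lambda(11+\lambda)\re\tau+\lambda(6+\lambda-\lambda^2)|\tau|^2 .$$
Clearly $q(0)>0$. Since $\sum\lambda\mu=\sigma_{j,S}^2\ge2$, we have $\sum(2-\lambda)\mu\le0$. We compute
\begin{align*}
4\Delta(2-\lambda)-24H'&=96+54\lambda-21\lambda^2+15\lambda^3&&\text{for }\tau=1,\\
4\Delta(2-\lambda)-8H'&=160-114\lambda-51\lambda^2+41\lambda^3&&\text{for }\tau=\tfrac52 .
\end{align*}
The first polynomial is positive for $\lambda\ge0$. The second decreases from $160$ to $36$ on $[0,1]$. It is also positive for $\lambda\ge2.6$, where $41\lambda^2>51\lambda+114$. So on every block $H'/\Delta<K(2-\lambda)$, with $K=\frac16$ and $K=\frac12$ respectively. Summing gives \eqref{eq:three}.
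\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The regions and their nesting}

\begin{defn}
For a commuting set $C$, let $Y_C$ be the closed subset of $\Hn$ on which the following hold.
\begin{itemize}
\item[(Y1)] $\re\psi_{j,C}\ge\frac12$ whenever $j$ has exactly one neighbor in $C$.
\item[(Y2)] $\re\psi_{j,C}\ge\frac13$ whenever $j$ has at least two neighbors in $C$.
\item[(Y3)] $\re\psi_{k,T}\le\frac14$ whenever $k\in C$, $|T|\ge2$, and every vertex of $T$ has $k$ as its only neighbor in $C$.
\end{itemize}
\end{defn}

By \eqref{eq:psi},
\begin{equation}\label{eq:Y}
L_C\subset Y_C,\qquad Y_C\cap P_j=\emptyset\ \text{ if $j$ has a neighbor in $C$}.
\end{equation}

\begin{prop}\label{prop:nest}
If $(C,S)$ is admissible, then $I_SY_C\subset Y_S$. The closures in $\overline{\Hn}$ of $I_SY_C$ and $\Hn\setminus Y_S$ meet in a finite subset of $\partial\Hn$. This subset is empty if no two mirrors are asymptotic.
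\end{prop}

\begin{proof}
Let $v$ lie in the closure of $Y_C$, and assume that $v$ is neither in $\mathcal Q$ nor an exceptional point of Lemma \ref{lem:one}. This excludes finitely many ideal points, and none if there are no asymptotic mirrors. By continuity $v$ satisfies (Y1)--(Y3). It suffices to show that $I_Sv$ satisfies the inequalities defining $Y_S$ strictly.

Let $k\in S$ and $T$ be as in (Y3) for $S$. The other reflections of $S$ fix $n_k$ and $E_T$, so $\psi_{k,T}(I_Sv)=\psi_{k,T}(I_kv)$. Lemma \ref{lem:one}(2) applies, with $R$ the set of neighbors of $k$ in $C$.

Now let $j$ have a neighbor in $S$. Let $S'$ be the set of its neighbors in $S$, and let $C'$ be the set of vertices of $C$ with a neighbor in $S'$. If $S'=\{i\}$, then $\psi_{j,S}(I_Sv)=\psi_{j,\{i\}}(I_iv)$, and Lemma \ref{lem:one}(1) gives (Y1). If $|S'|\ge2$, then by \eqref{eq:psi} we must show that $\re\psi_{j,S'}(v)<\frac53$. There are three cases.

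(a) $C'=\{k\}$. Then (Y3) gives $\re\psi_{k,S'}(v)\le\frac14$, and Lemma \ref{lem:two} applies.

(b) $|C'|\ge2$ and $S'\cup C'$ is connected. Then Lemma \ref{lem:three} applies.

(c) $S'\cup C'$ is disconnected. Every component contains an edge, so its polar vectors span a space containing a non-zero, non-positive vector. The spans of different components are orthogonal, so none contains a negative vector. Hence each component is a single edge joining two asymptotic mirrors. The null vectors $q_i=n_i-\pi_Cn_i$, $i\in S'$, are mutually orthogonal and therefore proportional. Since $j$ has two neighbors in $S'$, it is not in $C'$, and so $n_j\perp E_{C'}$.

Rescale the $n_i$ so that $g_i=\ip{n_i}{n_j}>0$. Then $\ip{q_i}{n_j}=g_i$, so $q_i=g_iq$ for a single vector $q$. Put $\sigma=\sigma_{j,S}$, $u=\sigma^{-1}\sum g_in_i$ and $u'=\pi_Cu$. These are unit vectors, and
$$\ip u{u'}=1,\qquad\ip u{n_j}=\sigma>1,\qquad\ip{u'}{n_j}=0,\qquad u-u'=\sigma q .$$
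So $u',u,n_j$ define a right-angled configuration whose diagram is a path with middle vertex $u$. For this configuration,
$$\psi_{u,\{u'\}}=\sum_{i\in S'}\frac{g_i^2}{\sigma^2}\,\psi_{i,C},\qquad\psi_{j,\{u\}}=\psi_{j,S'} .$$
By (Y1), the first function has real part at least $\frac12$ at $v$. Lemma \ref{lem:one}(1) has no exceptional points here, because $\sigma>1$. It gives $\re\psi_{j,S'}(v)<\frac32$.
\end{proof}

By induction, if $w$ has normal form \eqref{eq:normal} with $N\ge2$, then
\begin{equation}\label{eq:orbit}
\rho(w)L_{C_1}\subset I_{C_N}Y_{C_{N-1}}\subset Y_{C_N}.
\end{equation}

\subsection{Discreteness and faithfulness}
Suppose $\rho(w_m)\to id$. We show that $w_m=id$ for large $m$, which proves both properties.

Fix $s\in\mathcal V$, and suppose that $w_m\notin Z_s$ for infinitely many $m$. The group $\rho(Z_s)$ preserves $P_s$. By Subsection \ref{subsec:normal} and \eqref{eq:orbit}, along a subsequence we have $\rho(w_m)P_s\subset I_SY_C$ for one fixed admissible pair $(C,S)$. Passing to the limit,
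$$P_s\subset I_SY_C\subset Y_S .$$
By \eqref{eq:Y}, $s$ has no neighbor in $S$. So $P_s$ meets $P_i$ for every $i\in S$. But $i$ has a neighbor in $C$, so $I_SY_C$ is disjoint from $I_SP_i=P_i$. This is a contradiction.

Thus $w_m\in\bigcap_sZ_s$ for large $m$. This group is finite, and $\rho$ is injective on it because no $I_C$ is a scalar. Hence $w_m=id$ for large $m$.

\subsection{Convex cocompactness}
If two mirrors are asymptotic, then $\rho(W)$ contains a parabolic element and is not convex cocompact.

Otherwise, Proposition \ref{prop:nest} and compactness give $\eta>0$ such that $I_SY_C$ is at distance at least $\eta$ from $\Hn\setminus Y_S$, for every admissible pair. It follows that
$$d(I_Sv,\Hn\setminus Y_S)\ge d(v,\Hn\setminus Y_C)+\eta\qquad(v\in Y_C).$$
Fix a point $a_C\in L_C$ for each $C$. For each $C$ containing a non-isolated vertex, also fix a point $b_C\notin Y_C$, using \eqref{eq:Y}. For $w$ as in \eqref{eq:normal} with $N\ge2$, we get
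$$d(\rho(w)a_{C_1},b_{C_N})\ge(N-1)\eta .$$
The length of $w$ is at most $N|\mathcal V|$, so the orbit map is a quasi-isometric embedding.

\subsection{Geometric finiteness}
Let $\Gamma=\rho(W)$, and view $\overline{\Hn}$ as the closed unit ball with center $o$. Let $\mathcal Z$ be the union of the finite sets in Proposition \ref{prop:nest}. We choose two constants.
\begin{itemize}
\item By continuity there is $\epsilon>0$ with the following property. If $a$ and $I_Sa$ are within Euclidean distance $\epsilon$ of $\zeta\in\mathcal Z$ and $\zeta'\in\mathcal Z$ respectively, then $\zeta'=I_S\zeta$.
\item There is $r_0$ with the following property. If $(C,S)$ is admissible, $a\in I_SY_C$, $b\notin Y_S$, and the geodesic segment $[a,b]$ stays at distance more than $r_0$ from $o$, then $a$ is within $\epsilon$ of $\mathcal Z$. This holds by compactness, since segments far from $o$ have small Euclidean diameter.
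\end{itemize}

Let $\gamma=\rho(w)$ be loxodromic, with axis at distance more than $r_0+1$ from $\Gamma o$. We claim that an endpoint of the axis lies in $\Gamma\mathcal Z$.

For large $M$ write $w^M=\iota_{C_N}\cdots\iota_{C_1}$ in normal form, and put $g_k=I_{C_k}\cdots I_{C_1}$. Let $a=a_{C_1}$ and $b=\gamma^{-M}b_{C_N}$. By Proposition \ref{prop:nest},
$$g_ka\in I_{C_k}Y_{C_{k-1}},\qquad g_kb\notin Y_{C_k}\qquad(2\le k\le N).$$
The segment $[a,b]$ lies within distance $1$ of the axis, apart from two end pieces. These lie in balls about $o$ and $\gamma^{-M}o$ whose radii do not depend on $M$. The elements $g_k$ and $\gamma^Mg_k^{-1}$ have word lengths at least $k$ and $N-k$, and $W$ acts properly. So there is $K\ge2$, independent of $M$, such that $g_k^{-1}o$ is at distance more than $r_0$ from $[a,b]$ for $K\le k\le N-K$.

For these $k$, the point $g_ka$ is within $\epsilon$ of some $\zeta_k\in\mathcal Z$. By the choice of $\epsilon$, the point $\xi_M=g_k^{-1}\zeta_k$ does not depend on $k$. Taking $k=K$ and $k=N-K$ shows that $\xi_M$ and $\gamma^M\xi_M$ lie in a finite subset of $\Gamma\mathcal Z$ that is independent of $M$. Two different values of $M$ therefore give the same pair of points. So a non-trivial power of $\gamma$ fixes some $\xi_M$, which proves the claim.

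In a discrete group, an ideal point is an endpoint of at most one loxodromic axis. Hence only finitely many closed geodesics in $\Hn/\Gamma$ avoid the closed $(r_0+1)$-ball about the image of $o$. No sequence of closed geodesics can then escape every compact set, and $\Gamma$ is geometrically finite by Theorem \ref{thm:KL}. This ends the proof of Theorem \ref{thm:main}. \qed

\section{Sharpness, and triple intersections of bisectors}\label{sec:remarks}

\subsection{The hypotheses of Theorem \ref{thm:main}}
Triangles cannot be allowed. Three pairwise asymptotic mirrors in ${\bf H}^2_{\mathbb C}$ can be placed so that $I_1I_2I_3$ is elliptic \cite{GP}, whereas $\iota_1\iota_2\iota_3$ has infinite order.

Other Coxeter angles cannot be allowed either, even when the diagram is a $4$-cycle. Take $r_i=\cos\frac\pi4$ for all $i$ in \eqref{eq:G}. Then $\det\mathcal G=-\frac12(1+\cos\phi)$. For $|\phi|<\pi$ we obtain a representation into $\PU(3,1)$ of the Coxeter group of the tetrahedron with two opposite right angles and four angles $\frac\pi4$. Here
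$$|\ip{I_2I_4n_1}{n_3}|=|1+e^{i\phi}| .$$
So the product of the reflections in $I_2I_4P_1$ and $P_3$ is loxodromic at $\phi=0$ and elliptic for $\frac{2\pi}3<|\phi|<\pi$. In the latter range the representation is not both discrete and faithful.

\subsection{A disconnected triple intersection}
Let $B(p,q)$ be the bisector equidistant from $p$ and $q$. Ma \cite[Question 1.2]{Ma} asked whether a non-empty intersection $B(q_0,q_1)\cap B(q_0,q_2)\cap B(q_0,q_3)$ in ${\bf H}^3_{\mathbb C}$ is a $3$-ball whenever the lifts of the $q_i$ are linearly independent.

\begin{prop}
For the form $\operatorname{diag}(1,1,1,-1)$, the vectors
$$q_0,q_1=(\pm10,\,0,\,1,\,\sqrt{102}),\qquad q_2,q_3=(0,\,\pm13,\,-1,\,\sqrt{171})$$
are linearly independent and have norm $-1$. The corresponding triple intersection is non-empty and disconnected.
\end{prop}

\begin{proof}
The first assertion is immediate. A point $(z_1,z_2,z_3)$ of the unit ball lies in the intersection exactly when the four numbers
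$$|\sqrt{102}-z_3\pm10z_1|,\qquad|\sqrt{171}+z_3\pm13z_2|$$
are equal. The mean of the last two exceeds $\sqrt{171}-1>\sqrt{102}+1$, so $z_1\ne0$ on the intersection. Equality of the first two says that $z_1/(\sqrt{102}-z_3)$ is purely imaginary. Its imaginary part is therefore a continuous, nowhere zero function on the intersection. It takes both signs, at the points $(\pm i\sqrt{69}/10,0,0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bow} B. H. Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. 77 (1995), 229--274.

\bibitem{CF} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem{Davis} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{Go} W. M. Goldman, \emph{Complex hyperbolic geometry}, Oxford University Press, 1999.

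\bibitem{GP} W. M. Goldman and J. R. Parker, \emph{Complex hyperbolic ideal triangle groups}, J. Reine Angew. Math. 425 (1992), 71--86.

\bibitem{GoP1} K. Gongopadhyay and A. Pratoussevitch, \emph{Trapping regions and a short proof of the Goldman--Parker conjecture}, arXiv:2611.34289.

\bibitem{GoP2} K. Gongopadhyay and A. Pratoussevitch, \emph{Schwartz's conjecture for $(n,\infty,\infty)$ complex hyperbolic triangle groups}, arXiv:2612.22125.

\bibitem{GoP3} K. Gongopadhyay and A. Pratoussevitch, \emph{Simple closed curves and discrete embeddings of ultra-parallel complex hyperbolic triangle groups}, arXiv:2612.40358.

\bibitem{Halmos} P. R. Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc. 144 (1969), 381--389.

\bibitem{KL} M. Kapovich and B. Liu, \emph{Geometric finiteness in negatively pinched Hadamard manifolds}, arXiv:1801.08239.

\bibitem{LX} W. Liao and B. Xie, \emph{Discreteness of the complex hyperbolic ultra-parallel triangle groups}, arXiv:2504.04407.

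\bibitem{Ma} J. Ma, \emph{Complexification of an infinite volume Coxeter tetrahedron}, arXiv:2306.15707.

\bibitem{MaFord} J. Ma, \emph{Three-dimensional complex reflection groups via Ford domains}, arXiv:2306.15240.

\bibitem{MPP} A. Monaghan, J. R. Parker and A. Pratoussevitch, \emph{Discreteness of ultra-parallel complex hyperbolic triangle groups of type $[m_1,m_2,0]$}, arXiv:1807.03211.

\bibitem{Schwartz} R. E. Schwartz, \emph{Ideal triangle groups, dented tori, and numerical analysis}, Ann. of Math. 153 (2001), 533--598.

\bibitem{Vinberg} E. B. Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR Izv. 5 (1971), 1083--1119.

\end{thebibliography}

\end{document}
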